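# A short proof of multiplicity one for free boundary min-max hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Wang and Zhou proved that, for a generic metric on a compact manifold with boundary of dimension 3 to 7, each width $\omega_k$ is the area of a two-sided free boundary minimal hypersurface of multiplicity one and index at most $k$. We give a short proof that uses neither prescribed mean curvature nor the Allen–Cahn equation. We lower the metric in a very thin layer around a small disc of the min-max hypersurface. A component of multiplicity $m$ saves area $m$ times over. The width saves it at most once, because sheets inside the layer can be collapsed and cancelled mod 2.

## 1. Introduction

Let $(M^{n+1},g)$ be a compact connected Riemannian manifold with possibly empty boundary, where $2\le n\le 6$. Let $\omega_k(M,g)$, $k\ge1$, be its volume spectrum.

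An *FBMH* is a smooth compact embedded minimal hypersurface $\Sigma\subset M$ such that $\partial\Sigma\subset\partial M$ and $\Sigma$ meets $\partial M$ orthogonally along $\partial\Sigma$. We allow $\partial\Sigma=\emptyset$.

- $\Sigma$ is *proper* if its touching set $(\Sigma\setminus\partial\Sigma)\cap\partial M$ is empty.
- Index and stability refer to normal variations supported away from the touching set, as in [GLWZ, GWZ]. For proper $\Sigma$ this gives the usual Morse index.
- $\Sigma$ is *nondegenerate* if its double cover by unit normals, $\widehat\Sigma$, carries no nonzero Jacobi function satisfying the linearized free boundary condition.

**Theorem 1.** *Fix $k\ge 1$. Let $\mathcal S$ be the set of connected FBMHs with area at most $\omega_k(M,g)$ and index at most $k$. Suppose that every member of $\mathcal S$ is proper and nondegenerate. Then there are pairwise disjoint two-sided $\Sigma_1,\dots,\Sigma_l\in\mathcal S$ with*
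$$\omega_k(M,g)=\sum_{j=1}^l\operatorname{Area}(\Sigma_j),\qquad \sum_{j=1}^l\operatorname{index}(\Sigma_j)\le k .$$

**Theorem 2.** *For a $C^\infty$-generic metric on $M$, in the Baire sense, the hypothesis and hence the conclusion of Theorem 1 hold for every $k$.*

Theorem 2 is the main theorem of Sun–Wang–Zhou [SWZ, Theorem 1.1]. Theorem 1 contains their more precise version, which covers every strongly bumpy metric. For $\partial M=\emptyset$ it gives Zhou's multiplicity one theorem for the volume spectrum [Z].

### Previous work

Marques and Neves conjectured multiplicity one [MN1]. On closed manifolds, Chodosh and Mantoulidis [CM] proved it in dimension three in the Allen–Cahn setting; see [LLW] for recent work on that route. Zhou [Z] proved it in dimensions 3 to 7, using the prescribed mean curvature (PMC) min-max theory of Zhou and Zhu.

For manifolds with boundary, the only proof I know is that of [SWZ]. It builds a free boundary PMC theory, comprising regularity of minimizers and of almost minimizing varifolds, compactness, generic countability, and a relative min-max theorem with index bounds. It then lifts sweepouts to relative families of sets and lets a carefully chosen prescribing function tend to zero.

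There are later versions in the Simon–Smith setting [SSWZ] and the equivariant setting [Wa]. The regularity theory needed for a free boundary Allen–Cahn approach is described as future work in [BLPS].

### What is new

The contribution is the proof. Min-max theory enters only through the earlier theorem that widths are realized with *some* multiplicities. The PMC theory and the lifting argument are replaced by two elementary lemmas about a thin conformal "valley" along a small disc:

1. The valley lowers the width by at most the area saved by one sheet, up to an error that vanishes with its thickness (Lemma 3). The proof is an explicit Lipschitz map.
2. The valley creates no new FBMH within the given index and area bounds, however thin it is (Lemma 4). The proof is a maximum principle and a Jacobi field argument.

Together they exclude both higher multiplicity and one-sided components. No result of [SWZ] or [Z] is used.

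Several ingredients have precedents. Mod 2 cancellation under a collapsing map is the idea behind the Gromov–Guth bend-and-cancel construction [G]. Comparing perturbed widths with a countable set of areas goes back to Irie–Marques–Neves [IMN]. Rational independence of areas is used in [MN2] and [CL]. Jacobi fields are obtained from normalized heights as in [Sh] and [ACS]. Section 6 follows White's scheme for generic transversality [W2], as does [SWZ].

## 2. Definitions and quoted results

Let $\mathcal Z$ be the component of zero in the space of mod 2 relative $n$-cycles of $(M,\partial M)$, with the flat topology. Its elements are the relative boundaries $T=\partial\Omega$ of sets of finite perimeter. The measure $\|T\|$ is $\mathcal H^n$ restricted to the reduced boundary of $\Omega$ in $\operatorname{int}M$. In particular,
$$\|T\|\le \mathcal H^n. \tag{1}$$

Let $\lambda$ generate $H^1(\mathcal Z;\mathbb Z_2)$. A *$k$-sweepout* is a continuous map $\Phi:X\to\mathcal Z$ on a finite complex such that $\Phi^*\lambda^k\neq0$ and $\Phi$ has no concentration of mass:
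$$\lim_{s\to0}\ \sup_{z\in X,\,q\in M}\|\Phi(z)\|(B_s(q))=0.$$

Fix $k$. For a bounded positive Borel function $w$ on $M$, put
$$\omega(w)=\inf_\Phi\sup_{z}\int w\,d\|\Phi(z)\|,\qquad |\Sigma|_w=\int_\Sigma w\,d\mathcal H^n ,$$
where $\Phi$ ranges over $k$-sweepouts. By definition $\omega_k(M,g)=\omega(1)$. If $w$ is smooth, then $\omega(w)$ and $|\Sigma|_w$ are the $k$-width and the area for the metric $g_w=w^{2/n}g$. The function $\omega$ is monotone and homogeneous of degree one in $w$. Unless stated otherwise, geometric quantities refer to $g$.

Besides standard elliptic theory and geometric measure theory, we use three known results. All three predate [SWZ] and are also used there.

**Fact A** ([GLWZ, Proposition 7.3]; [IMN, Proposition 2.2] if $\partial M=\emptyset$). *For every smooth metric on $M$ there are finitely many disjoint connected FBMHs $\Gamma_j$ and positive integers $m_j$ such that*
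$$\omega_k=\sum_j m_j\operatorname{Area}(\Gamma_j),\qquad \sum_j\operatorname{index}(\Gamma_j)\le k.$$

**Fact B** (compactness [GWZ, Sh], in local form). *Let $p\in\operatorname{int}M$. Let $g_i$ be smooth metrics that equal $g$ on a fixed neighbourhood of $\partial M$ and converge smoothly to $g$ on compact subsets of $M\setminus\{p\}$. Let $\Gamma_i$ be FBMHs for $g_i$, of index at most $k$, with $\limsup\operatorname{Area}_g(\Gamma_i)\le\Lambda<\infty$.*

*Then there are a finite set $Y\ni p$ and a possibly empty FBMH $\Gamma$ for $g$, of area at most $\Lambda$ and index at most $k$, such that a subsequence of $\Gamma_i$ converges to $\Gamma$ smoothly and graphically, with finite multiplicity, on compact subsets of $M\setminus Y$.*

This is stated for a fixed metric in [GWZ, Theorem 1.1], and for varying metrics on closed manifolds in [Sh, Theorem A.6]. Those proofs work ball by ball, and we recall why they allow the exceptional point $p$.

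The index bound gives a subsequence that is stable near every point, with at most $k$ exceptions. Let $Y$ consist of these exceptions and $p$. The curvature estimates of [SS] and [GWZ, Theorem 3.2] give smooth convergence off $Y$. The limit is $g$-minimal and has index at most $k$ off $Y$, so it is stable in a punctured ball about each point of $Y$.

At interior points, including $p$, such a hypersurface of finite area extends smoothly by [SS], as stated in [GWZ, §2]. That step concerns only the limit and $g$. Near $\partial M$ we have $g_i=g$, so removability there is exactly as in [GWZ, §4]; see also [ACS, Theorem 27]. Finally, points have zero capacity, so filling them in does not change the index.

**Fact C** (bumpy metrics: [GWZ, Theorem 2.8], after [ACS, Theorem 9] and [W1]). *Regard $M$ as a domain in a closed manifold $\widetilde M^{n+1}$. For a generic smooth metric on $\widetilde M$, every compact embedded minimal hypersurface in $\widetilde M$ with possibly empty free boundary on $\partial M$ is nondegenerate. The hypersurface is allowed to cross $\partial M$.*

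## 3. A thin valley is counted only once

Let $D$ be a small geodesic disc in a smooth hypersurface. Use Fermi coordinates $(x,t)$ on a box $Q=D\times(-\rho,\rho)$ whose closure lies in $\operatorname{int}M$. Thus $t$ is the signed distance, and we identify $D$ with $D\times\{0\}$.

Fix an even function $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$ that is nonincreasing on $[0,1)$.

**Lemma 3.** *Let $u$ be a smooth positive function on $M$, and let $\psi\in C_c^\infty(D)$ satisfy $0\le\psi<\min u$. Put*
$$u^\delta=u-\psi(x)\chi(t/\delta),\qquad u^0=u-\psi\,\mathbf 1_D .$$
*Then $\liminf_{\delta\to0}\omega(u^\delta)\ge\omega(u^0)$.*

*Proof.* Choose $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\operatorname{spt}\psi\times\{0\}$. For small $\delta$, define $\pi:M\to M$ to be the identity outside $Q$, and on $Q$ set
$$\pi(x,t)=\bigl(x,\ \operatorname{sgn}(t)\,(|t|-\delta\zeta(x,t))_+\bigr).$$

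On $\{|t|\le\delta\zeta\}$ this is the projection to $D$. Elsewhere it agrees with one of the diffeomorphisms $\pi_\pm(x,t)=(x,t\mp\delta\zeta)$, which are $O(\delta)$-close to the identity in $C^1$. Hence $\operatorname{Lip}\pi\le1+C\delta$, where $C$ denotes constants independent of $\delta$. So for every $T\in\mathcal Z$,
$$\|\pi_\#T\|\le(1+C\delta)^n\,\pi_*\|T\|. \tag{2}$$

Let $\Phi$ be a $k$-sweepout. Replacing $\delta$ by $s\delta$, $0\le s\le1$, gives a homotopy from $\Phi$ to $\pi_\#\Phi$. Using (1) on $D$ and (2) off $D$, we get
$$\|\pi_\#T\|\le \mathcal H^n|_D+C\,(\pi_+)_*\|T\|+C\,(\pi_-)_*\|T\|.$$
Thus $\pi_\#\Phi$ has no concentration of mass, and it is a $k$-sweepout.

Next we claim that $u^0\circ\pi\le u^\delta+C\delta$ everywhere. Where $\psi(x)\chi(t/\delta)\ne0$ we have $\pi(x,t)=(x,0)$, so
$$u^0(\pi(x,t))=u(x,0)-\psi(x)\le u^\delta(x,t)+C\delta.$$
Everywhere else, $u^0\circ\pi\le u\circ\pi\le u+C\delta=u^\delta+C\delta$.

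The functions $u^\delta$ have a uniform positive lower bound. So the claim and (2) give
$$\int u^0\,d\|\pi_\#T\|\le(1+C\delta)\int u^\delta\,d\|T\| .$$
Therefore $\omega(u^0)\le(1+C\delta)\,\omega(u^\delta)$. ∎

## 4. A small valley creates no new minimal hypersurfaces

In Sections 4 and 5 we assume the hypothesis of Theorem 1. Since $\omega_k>0$, Fact A shows that $\mathcal S$ is nonempty.

Given $\Sigma\in\mathcal S$, extend $M$, $g$ and $\Sigma$ slightly across $\partial M$, and let $d$ be the distance to the extended hypersurface. Near $\Sigma$ in $M$, the function $d$ vanishes exactly on $\Sigma$, and it is locally the absolute value of a smooth signed distance. Write $\nabla'$ for the component of the gradient orthogonal to $\nabla d$.

Call a sequence of smooth positive functions $w_i$ *admissible* if there is a point $p\in\operatorname{int}M$, lying on a member of $\mathcal S$, such that the following hold.

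* **(a)** $w_i\to1$ uniformly on $M$ and smoothly on compact subsets of $M\setminus\{p\}$. Moreover $w_i=1$ on a fixed neighbourhood of $\partial M$.
* **(b)** For each $\Sigma\in\mathcal S$ there are $d_0>0$ and $\theta_i\to0$ such that, on $\{0<d<d_0\}$,
$$\langle\nabla w_i,\nabla d\rangle\ge-\theta_i\,d,\qquad|\nabla' w_i|\le\theta_i .$$

There is no upper bound on $\langle\nabla w_i,\nabla d\rangle$, so arbitrarily steep valleys are allowed.

Letting $d\to0$ from both sides in (b) shows that the normal derivative of $w_i$ vanishes on $\Sigma$. A hypersurface is $g_w$-minimal exactly when its mean curvature vector is
$$\vec H=(\nabla\log w)^\perp , \tag{3}$$
and conformal changes preserve orthogonality. So every member of $\mathcal S$ is an FBMH for every $g_{w_i}$.

**Lemma 4.** *Let $w_i$ be admissible. Let $\Gamma_i$ be a connected FBMH for $g_{w_i}$, of index at most $k$, with $|\Gamma_i|_{w_i}\le\omega(w_i)$. Then a subsequence of $\Gamma_i$ is constant and equal to a member of $\mathcal S$.*

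*Proof.* **Step 1: the limit.** By (a), $\omega(w_i)\to\omega(1)$. Apply Fact B with $\Lambda=\omega(1)$ to obtain $\Gamma$ and $Y$. We may also assume that $\Gamma_i$ converges in the Hausdorff distance to a connected compact set $K$.

Since $\Gamma\subset K\subset\Gamma\cup Y$, either $K=\Gamma\in\mathcal S$ or $K$ is a point. In the second case $K=\{p\}$, because the monotonicity formula prevents shrinking to a point near which the metrics converge smoothly. In both cases $K\subset\Sigma$ for some $\Sigma\in\mathcal S$.

If $\Gamma_i\subset\Sigma$, then $\Gamma_i=\Sigma$. So suppose, for a contradiction, that $\Gamma_i\not\subset\Sigma$ for all large $i$.

Let $\eta$ be the outward unit normal of $\partial M$. The signed distance has zero Laplacian on $\Sigma$, by minimality. It has zero $\eta$-derivative on $\partial\Sigma$, by orthogonality. So there is $C_0$ such that, for small $d>0$,
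$$|\Delta d|\le C_0d\ \text{ in }M,\qquad|\partial_\eta d|\le C_0d\ \text{ on }\partial M. \tag{4}$$

Choose $f\in C^\infty(M)$ with the following derivatives at the finitely many points $y\in Y\cap\Sigma$:
$$\nabla f(y)=\begin{cases}-(C_0+1)\eta,&y\in\partial\Sigma,\\0,&y\notin\partial\Sigma,\end{cases}\qquad\nabla^2f(y)=(C_0+2)^2g .$$
Let $\sigma_i=\max_{\Gamma_i}(e^fd)>0$, attained at $y_i$. Passing to a subsequence, $y_i\to y\in\Sigma$.

**Step 2: $y\notin Y$.** Suppose $y\in Y$. The function $G=\log d+f$ attains its maximum over $\Gamma_i$ at $y_i$.

If $y_i\in\partial\Gamma_i$ for infinitely many $i$, then $y\in\partial\Sigma$, because $\Sigma$ is proper. The outward conormal of $\Gamma_i$ is $\eta$. So (4) gives
$$0\le\partial_\eta G(y_i)\le C_0-(C_0+1)+o(1),$$
which is false.

Hence $y_i\notin\partial\Gamma_i$ for large $i$, and $\nabla G$ is normal to $\Gamma_i$ at $y_i$. At this point $\nabla^{\Gamma_i}d=-d\,\nabla^{\Gamma_i}f$, and (3) gives
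$$0\ge\Delta_{\Gamma_i}G=\frac{\operatorname{tr}_{\Gamma_i}\nabla^2d}{d}-|\nabla^{\Gamma_i}f|^2+\operatorname{tr}_{\Gamma_i}\nabla^2f+\frac{\langle\nabla w_i,\nabla G\rangle}{w_i}. \tag{5}$$

To estimate the first term, let $N$ be a unit normal to $\Gamma_i$ at $y_i$. Its component orthogonal to $\nabla d$ has length $|\nabla^{\Gamma_i}d|=O(d)$. Since $\nabla^2d$ is bounded and $\nabla^2d(\nabla d,\cdot)=0$,
$$\operatorname{tr}_{\Gamma_i}\nabla^2d=\Delta d-\nabla^2d(N,N)\ge-C_0d-O(d^2).$$

For the last term, write
$$\langle\nabla w_i,\nabla G\rangle=\langle\nabla w_i,\nabla d\rangle\Bigl(\frac1d+\langle\nabla f,\nabla d\rangle\Bigr)+\langle\nabla'w_i,\nabla'f\rangle .$$
The factor in parentheses lies in $(0,2/d)$ for large $i$. By (b), the whole expression is at least $-C\theta_i$.

Letting $i\to\infty$ in (5), we obtain
$$0\ge-C_0-(C_0+1)^2+n(C_0+2)^2>0 .$$
This contradiction proves $y\notin Y$. In particular $K\neq\{p\}$, so $\Gamma=\Sigma$.

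**Step 3: a Jacobi field.** Parametrize a neighbourhood of $\Sigma$ by a tubular map $E$ on its normal bundle. Choose $E$ so that its differential is the identity along $\Sigma$ and the fibres over $\partial\Sigma$ map into $\partial M$. For a unit normal $\nu$ at $x$, the distance $d(E(x,s\nu))$ is comparable to $|s|$.

Let $\widehat Y\subset\widehat\Sigma$ be the finite set lying over $Y$. On any compact subset of $\widehat\Sigma\setminus\widehat Y$, for large $i$, define the height of the top sheet by
$$h_i(x,\nu)=\max\{s:E(x,s\nu)\in\Gamma_i\}.$$
The sheets are disjoint graphs, so $h_i$ is smooth, and $h_i\to0$ smoothly. By the definition of $\sigma_i$ we have $|h_i|\le C\sigma_i$, with $C$ independent of the compact set. Also $h_i\ge\sigma_i/C$ at one of the two points of $\widehat\Sigma$ corresponding to $y_i$.

Both $h_i$ and $0$ solve the minimal graph equation for $g_{w_i}$, with the free boundary condition. Subtracting shows that $h_i$ solves a homogeneous linear elliptic equation with a homogeneous oblique boundary condition. By (a), the coefficients converge locally smoothly off $\widehat Y$ to those of the Jacobi problem for $g$.

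By Schauder estimates, a subsequence of $h_i/\sigma_i$ converges to a bounded solution $h$ of the Jacobi problem on $\widehat\Sigma\setminus\widehat Y$. Since $y\notin Y$, this solution is nonzero at a point over $y$.

As $n\ge2$, there are cutoffs $0\le\xi\le1$ that vanish near $\widehat Y$, tend to $1$ off $\widehat Y$, and satisfy $\int|\nabla\xi|^2\to0$. Testing the equation with $\xi^2h$ shows that $h\in W^{1,2}(\widehat\Sigma)$. Testing with $\xi$ times a smooth function then shows that $h$ is a weak solution on all of $\widehat\Sigma$, including the boundary condition. So $h$ is a smooth nonzero Jacobi function, contrary to nondegeneracy. ∎

Taking $w_i=1$ in Lemma 4 shows that $\mathcal S$ is finite, say $\mathcal S=\{\Sigma_1,\dots,\Sigma_J\}$. Applying Lemma 4 to the components supplied by Fact A gives the following.

**Corollary 5.** *Let $w_i$ be admissible. For all large $i$ there are integers $m_{ij}\ge0$ with*
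$$\omega(w_i)=\sum_{j=1}^Jm_{ij}\,|\Sigma_j|_{w_i}.$$
*The $\Sigma_j$ with $m_{ij}>0$ are disjoint, and their indices for $g_{w_i}$ sum to at most $k$.*

## 5. Proof of Theorem 1

Call $\varphi\in C_c^\infty(\operatorname{int}M)$ *adapted* if its normal derivative vanishes along every $\Sigma_j$. Near each $\Sigma_j$ we then have
$$|\langle\nabla\varphi,\nabla d\rangle|\le\|\varphi\|_{C^2}\,d. \tag{6}$$

Let $Z$ be the closed set of points lying on at least two of the $\Sigma_j$. By unique continuation, $Z\cap\Sigma_j$ is nowhere dense in $\Sigma_j$.

For every $q\in\operatorname{int}M\setminus Z$ there is a nonnegative adapted function that is positive at $q$ and has arbitrarily small support. Indeed, if $q\in\Sigma_j$, take a product $a(x)b(t)$ in Fermi coordinates, with $b$ constant near $0$. Otherwise any small bump function works.

### Step 1: making the multiplicities unique

For each $j$ choose an adapted bump function that is positive somewhere on $\Sigma_j$ and vanishes on the other members of $\mathcal S$. Adding small multiples of these functions to $1$ varies the $J$ weighted areas independently. So we can choose such weights $v_i$, converging smoothly to $1$, with
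$$|\Sigma_1|_{v_i},\dots,|\Sigma_J|_{v_i}\quad\text{linearly independent over }\mathbb Q.$$

By (6), the sequence $v_i$ is admissible. The multiplicities given by Corollary 5 are bounded, so along a subsequence they do not depend on $i$:
$$\omega(v_i)=\sum_jm_j|\Sigma_j|_{v_i}. \tag{7}$$

The $\Sigma_j$ with $m_j>0$ are disjoint. Let $S$ be their union. Letting $i\to\infty$ and using lower semicontinuity of the index, we get
$$\omega_k(M,g)=\sum_jm_j\operatorname{Area}(\Sigma_j),\qquad\sum_{m_j>0}\operatorname{index}(\Sigma_j)\le k .$$

It remains to show that each component of $S$ has multiplicity one and is two-sided. Suppose this fails for a component, say $\Sigma_1$.

Choose $p\in\Sigma_1\setminus(Z\cup\partial M)$. Take a box $Q=D\times(-\rho,\rho)$ as in Section 3, with $D\subset\Sigma_1$ centred at $p$, so small that $Q\cap\bigcup_j\Sigma_j=D$. Let $D_r\subset D$ be the concentric disc of radius $r$.

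### Step 2: an inequality satisfied by all boundaries

**Claim.** *For every small $r>0$ there are an adapted function $\varphi$, a nonnegative $\psi\in C_c^\infty(D_r)$ and a number $\gamma>0$ such that*
$$\int(\varphi-\psi\mathbf 1_D)\,d\|T\|\ \ge\ c+\gamma\quad\text{for all }T\in\mathcal Z, \tag{8}$$
*where*
$$c=\sum_jm_j\int_{\Sigma_j}(\varphi-\psi\mathbf 1_D)\,d\mathcal H^n.$$
*The support of $\varphi$ lies in a compact subset of $\operatorname{int}M$ that is independent of $r$.*

Fix a nonzero $\psi_0\in C_c^\infty(D_{r/2})$ with $0\le\psi_0\le1$, and put $\gamma=\int_D\psi_0$.

*Case 1: $m_1\ge2$.* Take $\varphi=0$ and $\psi=\psi_0$. Then $c=-m_1\gamma\le-2\gamma$. By (1), the left side of (8) is at least $-\gamma$. This proves (8).

*Case 2: $\Sigma_1$ is one-sided.* Push a loop that reverses the normal off $\Sigma_1$. This shows that the two halves of $Q\setminus D$ lie in the same component $O$ of $\operatorname{int}M\setminus S$.

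A closed nowhere dense subset of an embedded hypersurface does not disconnect any connected open set. Removing the sets $Z\cap\Sigma_j$ one at a time, we see that $O\setminus Z$ is connected. So we can join $(p,\rho/4)$ to $(p,-\rho/4)$ by a finite chain of small overlapping open balls whose closures lie in $O\setminus Z$.

A finite sum of adapted bump functions gives an adapted $\varphi_0\ge0$ that is supported in $O$ and is at least $1$ on these balls. Neither the balls nor $\varphi_0$ depend on $r$.

Let $U$ be the union of the balls and the two half-boxes
$$U^+=D_{r/2}\times(0,\rho/2),\qquad U^-=D_{r/2}\times(-\rho/2,0).$$
Note that $U\cap D=\emptyset$. There is a constant $L=L(r)$ such that
$$\|T\|(D_{r/2})\le L\,\|T\|(U)\quad\text{for all }T=\partial\Omega\in\mathcal Z. \tag{9}$$

To see this, let $e^\pm$ be the traces of $\mathbf 1_\Omega$ on $D_{r/2}$ from $U^\pm$, and let $\alpha^\pm$ be the averages of $\mathbf 1_\Omega$ over $U^\pm$. Then
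$$\|T\|(D_{r/2})=\int_{D_{r/2}}|e^+-e^-|\le\int_{D_{r/2}}\bigl(|e^+-\alpha^+|+|\alpha^+-\alpha^-|+|\alpha^--e^-|\bigr).$$
The BV trace and Poincaré inequalities on $U^\pm$ bound the first and third terms by a multiple of $\|T\|(U)$. The Poincaré inequality on consecutive overlapping sets of the chain bounds $|\alpha^+-\alpha^-|$ in the same way. This proves (9).

Choose nonnegative cutoffs $a\in C_c^\infty(D_r)$ and $b\in C_c^\infty(-\rho,\rho)$, with $a=1$ on $D_{r/2}$ and $b=1$ on $[-\rho/2,\rho/2]$. Set
$$\varphi=L\bigl(\varphi_0+a(x)b(t)\bigr),\qquad\psi=La+\psi_0 .$$
Then $\varphi$ is adapted. The function $\varphi-\psi\mathbf 1_D$ equals $-\psi_0$ on $D$ and vanishes on $S\setminus D$, so $c=-m_1\gamma\le-\gamma$.

The same function is nonnegative off $D$ and is at least $L$ on $U$. By (9), the left side of (8) is therefore at least
$$L\|T\|(U)-\|T\|(D_{r/2})\ge0\ge c+\gamma.$$
This proves the Claim.

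### Step 3: the contradiction

Fix a large $i$, and take $\varphi,\psi,c,\gamma$ from the Claim with $r=1/i$. Consider
$$w=v_i+\varepsilon\bigl(\varphi-\psi(x)\chi(t/\delta)\bigr).$$
We choose $\varepsilon$ first and then $\delta$.

Take $\varepsilon>0$ so small that $\varepsilon(\|\varphi\|_{C^i}+\|\psi\|_{C^1})\le1/i$ and such that, for every $\delta\in(0,\rho)$ and all integers $m_j'\ge0$,
$$\omega(w)=\sum_jm_j'|\Sigma_j|_w\quad\Longrightarrow\quad m_j'=m_j\text{ for all }j. \tag{10}$$

This is possible because $w/v_i\to1$ as $\varepsilon\to0$, uniformly on $M$ and in $\delta$. The equation in (10) thus forces $\sum m_j'|\Sigma_j|_{v_i}$ to be as close to $\omega(v_i)$ as we like. Only finitely many such sums lie in a bounded interval, so for small $\varepsilon$ this sum equals $\omega(v_i)$. Then (7) and rational independence give $m'=m$.

By Lemma 3 and (8),
$$\liminf_{\delta\to0}\omega(w)\ \ge\ \omega\bigl(v_i+\varepsilon(\varphi-\psi\mathbf 1_D)\bigr)\ \ge\ \omega(v_i)+\varepsilon(c+\gamma).$$
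On the other hand, $\chi(0)=1$ and (7) give, for every $\delta$,
$$\sum_jm_j|\Sigma_j|_w=\omega(v_i)+\varepsilon c .$$

So we can fix $\delta<1/i$ with $\omega(w)>\sum_jm_j|\Sigma_j|_w$. Call the resulting weight $w_i$. By (10),
$$\omega(w_i)\ \text{ is not a nonnegative integer combination of }\ |\Sigma_1|_{w_i},\dots,|\Sigma_J|_{w_i}. \tag{11}$$

Finally, the sequence $w_i$ is admissible, as we check on its two parts.

- The functions $v_i+\varepsilon\varphi-1$ are adapted, are supported in a fixed compact subset of $\operatorname{int}M$, and tend to $0$ smoothly. By (6), they satisfy the estimates in (b).
- The valley terms $-\varepsilon\psi(x)\chi(t/\delta)$ tend to $0$ uniformly, and their supports shrink to $p$, which lies only on $\Sigma_1$. They are nondecreasing in $|t|$, and their $x$-derivatives are $O(1/i)$.

Thus (a) and (b) hold, and (11) contradicts Corollary 5. Theorem 1 follows. ∎

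## 6. Proof of Theorem 2

We show that for a generic metric every connected FBMH is nondegenerate and proper. We first work with metrics on $\widetilde M$, where Fact C gives nondegeneracy.

Consider a pair $(g,\Sigma)$, where $\Sigma\subset\widetilde M$ is a connected nondegenerate hypersurface of the kind in Fact C. The implicit function theorem gives neighbourhoods $\mathcal U$ of $g$ and $\mathcal V$ of $\Sigma$ with the following property. For each $g'\in\mathcal U$, exactly one $\Sigma(g')\in\mathcal V$ is $g'$-minimal with free boundary on $\partial M$, and it depends continuously on $g'$. By second countability, countably many such sets $\mathcal U\times\mathcal V$ cover all these pairs.

For each of these sets, we claim that
$$\mathcal B=\{g'\in\mathcal U:\ \Sigma(g')\subset M\text{ and }\Sigma(g')\text{ is not proper}\}$$
is nowhere dense.

Let $g'\in\mathcal B$, and let $q$ be a touching point of $\Sigma(g')$. Take a vector field on $\widetilde M$ that points out of $M$ at $q$ and vanishes near $\partial\Sigma(g')$. Let $F_s$ be its flow. By uniqueness, for small $s>0$,
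$$\Sigma\bigl((F_s)_*g'\bigr)=F_s\bigl(\Sigma(g')\bigr).$$
This hypersurface contains the point $F_s(q)\notin M$. Having a point outside $M$ is an open condition. So every neighbourhood of $g'$ contains a nonempty open set disjoint from $\mathcal B$, which proves the claim.

Remove these countably many sets $\mathcal B$ from the generic set of Fact C. What remains contains a dense $G_\delta$ set $\mathcal G$ of metrics on $\widetilde M$. For each metric in $\mathcal G$, every connected FBMH in $M$ is nondegenerate and proper.

The restriction map $R$ from metrics on $\widetilde M$ to metrics on $M$ is a continuous open surjection of Polish spaces. The set $R(\mathcal G)$ is analytic, so it has the Baire property. If it were meagre in a nonempty open set $W$, then $\mathcal G$ would be meagre in $R^{-1}(W)$, which is impossible. Hence $R(\mathcal G)$ is comeagre. Theorem 1 applies to each of its metrics and to every $k$. ∎
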